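\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=magenta]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\intsv}[1]{\int_{\T^d}\int_{\R^d} #1\,dv\,dx}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Hypocoercivity and reaction-diffusion limit for a
generation-recombination model by $L^1$ contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Favre, Pirner, and Schmeiser on
exponential decay to equilibrium, for large data, in a nonlinear kinetic
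generation-recombination model. The difference between the solution and any
steady state solves a linear system preserving mass and positivity. Doeblin's
argument applies to this system, and an integration over the steady states
yields the decay of the relative entropy and of the weighted $L^2$ norm. No
entropy dissipation or modified entropy is needed, and the symmetry and moment
assumptions on the velocity equilibria can be dropped. The reaction-diffusion
limit is also recovered, by Gronwall's lemma instead of compactness.
\end{abstract}

\section{Introduction}

The subject of this note is a kinetic model for two species of particles, which
are created and destroyed in pairs and scattered by a background. Neumann and
Schmeiser \cite{NS} introduced it without scattering and proved exponential decay
of small perturbations of equilibrium. Favre, Pirner, and Schmeiser \cite{FPS}
removed the smallness assumption and, for strong scattering, derived a
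reaction-diffusion system. Our main purpose is a simpler proof of their decay
theorem. A simpler proof of their macroscopic limit is included as well. Both are
self-contained and need fewer assumptions than the originals.

The decay proof in \cite{FPS} adds to the entropy the correction term of
Dolbeault, Mouhot, and Schmeiser \cite{DMS}. It requires a lower bound for the
entropy dissipation, a spectral gap estimate, a further coercivity estimate for
the spatial averages, bounds for four remainder terms, and a choice of three small
parameters. The only other proof known to us is the condensed version of the same
argument, in one dimension and without scattering, in \cite[Section 2]{BLR}. For
nonlinear BGK equations, modified entropies have recently been avoided by
estimating the dissipation over a time interval \cite{Lee,RG}.

Here the dissipation is never computed. The model has a one-parameter family of
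steady states, and we compare the solution with all of them, not only with the one
it converges to. After a change of sign in the second species, each difference
solves a linear scattering system. A single estimate, a pointwise lower bound for
this system, shows that the smaller of the masses of the positive and negative
parts of the difference decays exponentially. The integral of this quantity over
the family of steady states is exactly the relative entropy.

The tools are classical. Lower bounds from the iterated Duhamel formula, followed
by Doeblin's argument, give $L^1$ decay for linear kinetic equations, see
Ca\~nizo, Cao, Evans, and Yolda\c{s} \cite{CCEY}, and \cite{CELMM} for a nonlinear
application. The passage from $L^1$ contraction to entropy contraction by an
integral representation is, for linear Markov operators, due to Cohen et
al.\ \cite{Cohen}, see also \cite{DLM} and \cite[Theorem 3.1]{Rag}. Comparison
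with all steady states is the idea behind Kruzhkov's entropies \cite{Kru}. What is
added here is the observation that these tools fit together for the nonlinear
reaction model. For the macroscopic limit, the averaging lemma and the
interpolation argument of \cite{FPS} are replaced by the classical Hilbert
expansion for the linear equation \cite{BLP,BSS}, with the reaction treated as a
Lipschitz perturbation.

Section 2 recalls the model and its bounded solutions. The decay theorem is
proven in Section 3. Section 4, which is independent of Section 3, deals with the
macroscopic limit.

\section{The kinetic model -- bounded solutions}

Let $x\in\T^d=\R^d/\mathbb{Z}^d$, $v\in\R^d$, $d\ge1$, and $\sigma\ge0$. The
unknown $F=(f_1,f_2)$ satisfies
\begin{equation}\label{model}
  \partial_t f_i+v\cdot\nabla_x f_i=\sigma(\rho_i\chi_i-f_i)+\chi_i-\rho_jf_i\,,
  \qquad \rho_i=\int_{\R^d}f_i\,dv\,,
\end{equation}
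where, here and below, $\{i,j\}=\{1,2\}$. We abbreviate this as
$\partial_tF+\sfT F=\sigma\sfL F+\sfR(F)$. Until Section 4 the only assumption on
the velocity equilibria is
\begin{equation}\label{chi}
  \chi_i(v)>0\,,\qquad \int_{\R^d}\chi_i\,dv=1\,.
\end{equation}
For every $k>0$, the pair $E_k=(k\chi_1,k^{-1}\chi_2)$ is a steady state.

We work in $X=L^1(\T^d\times\R^d)^2$ with $\|F\|_1=\|f_1\|_{L^1}+\|f_2\|_{L^1}$.
As in \cite{FPS}, the initial datum $F_0=(f_{10},f_{20})$ is taken from
\[
  \calB=\bigl\{F\in X:\ \rho_m\chi_1\le f_1\le\rho_M\chi_1\,,\ \
  \rho_M^{-1}\chi_2\le f_2\le\rho_m^{-1}\chi_2\bigr\}\,,
\]
with arbitrary $0<\rho_m\le\rho_M<\infty$. We set
$K=\max\{\rho_M,\rho_m^{-1}\}\ge1$ and $\Lambda=\sigma+K$. For $F\in\calB$, both
$f_i/\chi_i$ and $\rho_i$ take values in $[1/K,K]$. In particular,
\begin{equation}\label{lip}
  \|\sfR(F)-\sfR(\tilde F)\|_1\le2K\|F-\tilde F\|_1\,,\qquad F,\tilde F\in\calB\,.
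\end{equation}

Equations of the form $\partial_tF+\sfT F=W$ are understood in the mild sense,
i.e., integrated along characteristics. The choice of an integrating factor does
not affect this notion, and we use
\begin{equation}\label{mild}
  F(t)=e^{-\Lambda t}e^{-t\sfT}F(0)
  +\int_0^te^{-\Lambda\tau}e^{-\tau\sfT}(\Lambda F+W)(t-\tau)\,d\tau\,,
\end{equation}
where $(e^{-\tau\sfT}F)(x,v)=F(x-\tau v,v)$. The existence result of \cite{FPS}
is proven here for completeness.

\begin{thm}[Mild solutions]\label{thm:ex}
Let \eqref{chi} hold and let $F_0\in\calB$. Then \eqref{model} has a unique
solution $F\in C([0,\infty);\calB)$ with $F(0)=F_0$.
\end{thm}

\begin{proof}
For \eqref{model}, the $i$th component of $\Lambda F+W$ is
$(K-\rho_j)f_i+(1+\sigma\rho_i)\chi_i$. On $\calB$ it is increasing in $f_i$ and
decreasing in $f_j$. Since $W=0$ at $E_{\rho_m}$ and $E_{\rho_M}$, comparison with
these two states shows that $\Lambda F+W\in\Lambda\calB$ for $F\in\calB$. The set
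$\calB$ is closed, convex, and invariant under $e^{-\tau\sfT}$, and
$e^{-\Lambda t}+\int_0^t\Lambda e^{-\Lambda\tau}d\tau=1$. Thus the right hand side
of \eqref{mild} maps $C([0,\infty);\calB)$ into itself. By \eqref{lip}, Picard
iteration converges on every bounded time interval to the unique fixed point.
\end{proof}

\section{Hypocoercivity}

The right hand sides of the two equations \eqref{model} have the same velocity
integral $1-\rho_1\rho_2$. Hence there is a constant $a>0$ such that
\begin{equation}\label{cons}
  \intsv{(f_1-f_2)}=a-\frac1a\qquad\text{for all }t\ge0\,.
\end{equation}
Since $k\mapsto k-1/k$ is strictly increasing, $a$ is unique and lies in
$[\rho_m,\rho_M]$. The equilibrium is $F_\infty=E_a$, with components
$f_{i,\infty}=a_i\chi_i$, where $a_1=a$, $a_2=1/a$. The weighted norm and the
relative entropy of \cite{FPS} are
\begin{align*}
  \|F\|^2&=\sum_{i=1,2}\intsv{\frac{f_i^2}{f_{i,\infty}}}\,,\\
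  \calH(F)&=\sum_{i=1,2}
  \intsv{\Bigl(f_i\ln\frac{f_i}{f_{i,\infty}}-f_i+f_{i,\infty}\Bigr)}\,.
\end{align*}

\begin{thm}[Exponential decay to equilibrium]\label{thm:decay}
Let \eqref{chi} hold. There exists $\alpha\in(0,1)$, depending only on $d$,
$\sigma$, $K$, $\chi_1$, $\chi_2$, such that for all $F_0\in\calB$ and $t\ge0$ the
solution of \eqref{model} satisfies
\begin{align}
  \calH(F(t))&\le(1-\alpha)^{\lfloor t/4\rfloor}\,\calH(F_0)\,,\label{H-decay}\\
  \|F(t)-F_\infty\|&\le\frac{2\rho_M}{\rho_m}\,e^{-\alpha t/8}\,\|F_0-F_\infty\|\,.
  \label{L2-decay}
\end{align}
\end{thm}

For $k\in[\rho_m,\rho_M]$ consider the difference between $F$ and $E_k$, with the
sign of the second component reversed:
\[
  G_k=(f_1-k\chi_1\,,\ k^{-1}\chi_2-f_2)\,.
\]
Direct substitution shows that $G_k$ is a solution $G=(g_1,g_2)$ of
\begin{equation}\label{lin}
\begin{aligned}
  \partial_tg_1+v\cdot\nabla_xg_1&=\sigma(m_1\chi_1-g_1)+km_2\chi_1-\rho_2g_1\,,\\
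  \partial_tg_2+v\cdot\nabla_xg_2&=\sigma(m_2\chi_2-g_2)+m_1f_2-kg_2\,,
\end{aligned}
\qquad m_i=\int_{\R^d}g_i\,dv\,.
\end{equation}
From now on $f_2$ and $\rho_2$ are regarded as given coefficients. Then
\eqref{lin} is a \emph{linear} system, describing particles which switch species
at the rates $\rho_2$ and $k$. Its right hand side $W$ is bounded on $X$,
uniformly in $t$, so Picard iteration in \eqref{mild} gives a unique solution for
all initial data in $X$. Nonnegativity is preserved, because the components
\begin{equation}\label{gain}
  (K-\rho_2)g_1+\sigma m_1\chi_1+km_2\chi_1\,,\qquad
  (K-k)g_2+\sigma m_2\chi_2+m_1f_2
\end{equation}
of $\Lambda G+W$ have nonnegative coefficients. The masses
$M_i=\int_{\T^d}m_i\,dx$ satisfy
\begin{equation}\label{mass}
  \frac{dM_2}{dt}=-\frac{dM_1}{dt}=\int_{\T^d}(\rho_2m_1-km_2)\,dx\,,
\end{equation}
so that the total mass $M=M_1+M_2$ is constant. The following lemma says that a
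fixed fraction of it is spread out over phase space.

\begin{lem}\label{lem:lower}
There exists $\alpha\in(0,1)$, depending only on $d$, $\sigma$, $K$, $\chi_1$,
$\chi_2$, such that nonnegative solutions of \eqref{lin} satisfy
$g_1(x,v,4)\ge\alpha M\chi_1(v)$ almost everywhere.
\end{lem}

\begin{proof}
By \eqref{mass} we have $dM_2/dt\ge(M-M_2)/K-KM_2\ge M/K-2KM_2$, and therefore
\begin{equation}\label{M2}
  M_2(t)\ge\frac{M}{4K^2}\,,\qquad t\ge1\,.
\end{equation}
Keeping in \eqref{mild} only the last terms of \eqref{gain} and only
$\tau\in[\frac12,1]$, we obtain, with $\kappa=e^{-\Lambda}/K$,
\begin{equation}\label{flight}
  g_i(x,v,t)\ge\kappa\,\chi_i(v)\int_{1/2}^1m_j(x-\tau v,t-\tau)\,d\tau\,,
  \qquad t\ge1\,.
\end{equation}
Let $\mu=\min\{\chi_1,\chi_2,1\}$. We integrate \eqref{flight} with respect to the
velocity and insert the inequality for $m_1$ into that for $m_2$. For $t\ge2$ this
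gives
\[
  m_2(x,t)\ge\kappa^2\int_{[\frac12,1]^2}\int_{\R^{2d}}\mu(v)\mu(w)\,
  m_2(x-\tau v-sw,\,t-\tau-s)\,dw\,dv\,ds\,d\tau\,.
\]
After the substitution $w\mapsto z=\tau v+sw$, the inner integral becomes
\[
  \int_{\R^d}\psi(\tau,s,z)\,m_2(x-z,t-\tau-s)\,dz\,,\quad
  \psi(\tau,s,z)=\int_{\R^d}\mu(v)\,\mu\Bigl(\frac{z-\tau v}{s}\Bigr)\frac{dv}{s^d}\,.
\]
The function $\psi$ is positive. It is also continuous, since $\mu\in L^2(\R^d)$
and since translations and dilations act continuously on $L^2(\R^d)$. Hence
$\psi\ge\gamma$ on $[\frac12,1]^2\times[0,1]^d$ for some $\gamma\in(0,1]$.
Restricting $z$ to the period cell $[0,1]^d$ and using \eqref{M2}, we find
\[
  m_2(x,t)\ge\kappa^2\gamma\int_{[\frac12,1]^2}M_2(t-\tau-s)\,ds\,d\tau
  \ge\frac{\kappa^2\gamma}{16K^2}\,M\,,\qquad t\ge3\,.
\]
Now \eqref{flight} with $i=1$, $t=4$ proves the claim with
$\alpha=\kappa^3\gamma/(32K^2)$.
\end{proof}

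The next step is Doeblin's argument, in a form which does not require zero total
mass (compare \cite{Cohen}). With the componentwise positive and negative parts
$G_\pm\ge0$ of $G$, let
\[
  \calN(G)=\min\bigl\{\|G_+\|_1\,,\ \|G_-\|_1\bigr\}\,.
\]

\begin{lem}\label{lem:doeblin}
Solutions of \eqref{lin} satisfy
$\calN(G(t))\le(1-\alpha)^{\lfloor t/4\rfloor}\calN(G(0))$ for $t\ge0$.
\end{lem}

\begin{proof}
Write $G=P-Q$, where $P,Q\ge0$ solve \eqref{lin} with the initial data $G(0)_+$
and $G(0)_-$. Then $G_+\le P$ and $G_-\le Q$, so mass conservation gives
$\calN(G(t))\le\calN(G(0))$. By Lemma \ref{lem:lower}, $P(4)$ and $Q(4)$ remain
nonnegative when $\alpha\calN(G(0))\,(\chi_1,0)$ is subtracted from both. As this
does not change their difference,
\[
  \|G(4)_\pm\|_1\le\|G(0)_\pm\|_1-\alpha\calN(G(0))\,,
\]
and thus $\calN(G(4))\le(1-\alpha)\calN(G(0))$. Since $F(t)\in\calB$ for all $t$,
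the argument can be restarted at $t=4,8,\dots$ with the same $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By \eqref{cons}, the total mass of $G_k$ is $(a-1/a)-(k-1/k)$, which has the sign
of $a-k$. Therefore, with $h_i=f_i/\chi_i$,
\[
  \calN(G_k)=\intsv{\bigl[\chi_1\,(h_1-k)_\pm+\chi_2\,(k^{-1}-h_2)_\pm\bigr]}\,,
\]
with the upper sign for $k\ge a$ and the lower sign for $k<a$. For $k\ne a$, the
first term in the bracket equals $\chi_1|h_1-k|$ if $k$ lies between $a_1$ and
$h_1$, and vanishes otherwise. The second equals $\chi_2|h_2-k^{-1}|$ if $k^{-1}$
lies between $a_2$ and $h_2$, and vanishes otherwise. We integrate with respect to
$dk/k$, setting $l=k$ in the first term and $l=k^{-1}$ in the second:
\begin{equation}\label{layer}
  \int_{\rho_m}^{\rho_M}\calN(G_k)\,\frac{dk}{k}
  =\sum_{i=1,2}\intsv{\chi_i\int_{a_i}^{h_i}\frac{h_i-l}{l}\,dl}=\calH(F)\,.
\end{equation}
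Lemma \ref{lem:doeblin}, applied to each $G_k$, now gives \eqref{H-decay}.

In \eqref{layer} we have $\rho_m/\rho_M\le a_i/l\le\rho_M/\rho_m$, and replacing
the denominator $l$ by $a_i$ turns the inner integral into $(h_i-a_i)^2/(2a_i)$.
Thus
\[
  \frac{\rho_m}{2\rho_M}\|F-F_\infty\|^2\le\calH(F)
  \le\frac{\rho_M}{2\rho_m}\|F-F_\infty\|^2\,,
\]
and \eqref{L2-decay} follows from \eqref{H-decay} and
$(1-\alpha)^{\lfloor t/4\rfloor}\le4e^{-\alpha t/4}$.
\end{proof}

No improvement of the decay rate of \cite{FPS} is claimed. Our $\alpha$ contains
the factor $e^{-3\Lambda}$, which makes it very small for large $\sigma$ or $K$.

\section{Macroscopic limit}

In the diffusive scaling the problem reads
\begin{equation}\label{scaled}
  \partial_tF^\eps+\eps^{-1}\sfT F^\eps=\eps^{-2}\sfL F^\eps+\sfR(F^\eps)\,,
  \qquad F^\eps(0)=F_0\in\calB\,.
\end{equation}
The proof of Theorem \ref{thm:ex}, with $\sigma=\eps^{-2}$ and $\eps^{-1}\sfT$ in
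place of $\sfT$, provides a unique solution $F^\eps\in C([0,\infty);\calB)$. In
addition to \eqref{chi} we now assume
\begin{equation}\label{chi2}
  \chi_i\ \text{depends only on }|v|\,,\qquad\int_{\R^d}|v|^3\chi_i\,dv<\infty\,,
\end{equation}
and we set $D_i=\frac1d\int_{\R^d}|v|^2\chi_i\,dv$. The fourth moments and the
non-concentration condition required in \cite{FPS} will not be used.

Let $\sfS_\eps(t)$ be the solution semigroup on $X$ of \eqref{scaled} without the
reaction term. It preserves nonnegativity and mass and is therefore a contraction.
The same is true for the operators
$\sfS_0(t)F=(\chi_i\,e^{tD_i\Delta}\rho_i)_{i=1,2}$. We begin with the classical
linear diffusion limit \cite{BLP,BSS}.

\begin{lem}\label{lem:linear}
Let \eqref{chi}, \eqref{chi2} hold. Then, for all $F\in X$ and $t>0$,
$\sfS_\eps(t)F\to\sfS_0(t)F$ in $X$ as $\eps\to0$.
\end{lem}

\begin{proof}
The two components are decoupled, so we drop the index. Since the operators are
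contractions, it suffices to consider $f\in C_c^\infty(\T^d\times\R^d)$. With
$r=e^{tD\Delta}\rho$ and $f^\perp=f-\rho\chi$, define
\[
  \tilde f=(r-\eps\sfT r+\eps^2\sfT^2r)\chi+e^{-t/\eps^2}f^\perp\,.
\]
By rotational symmetry, $\int_{\R^d}\tilde f\,dv=r+\eps^2D\Delta r$. Together with
$\partial_tr=D\Delta r$ this gives
\[
  (\partial_t+\eps^{-1}\sfT-\eps^{-2}\sfL)\tilde f
  =\eps\,(\sfT^3r-\sfT\partial_tr+\eps\sfT^2\partial_tr)\chi
  +\eps^{-1}e^{-t/\eps^2}\,\sfT f^\perp\,.
\]
By the smoothness of $r$ and by \eqref{chi2}, the right hand side is $O(\eps)$ in
$L^1(\T^d\times\R^d\times(0,t))$, and $\tilde f(0)-f$ is $O(\eps)$ in $L^1$. The
Duhamel formula yields $\|\tilde f(t)-\sfS_\eps(t)f\|_{L^1}=O(\eps)$. Finally,
$\tilde f(t)\to r(t)\chi$ in $L^1$ for $t>0$.
\end{proof}

\begin{thm}[Macroscopic limit]\label{thm:limit}
Let \eqref{chi}, \eqref{chi2} hold. Then the solution of \eqref{scaled} satisfies,
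for every $t_1>0$,
\[
  \lim_{\eps\to0}\int_0^{t_1}
  \intsv{\frac{(f_i^\eps-\rho_i^0\chi_i)^2}{\chi_i}}\,dt=0\,,\qquad i=1,2\,,
\]
where $(\rho_1^0,\rho_2^0)$ is a bounded mild, and hence distributional, solution of
\begin{equation}\label{RD}
  \partial_t\rho_i^0-D_i\Delta\rho_i^0=1-\rho_1^0\rho_2^0\,,\qquad
  \rho_i^0(t=0)=\int_{\R^d}f_{i0}\,dv\,,\qquad i=1,2\,.
\end{equation}
\end{thm}

\begin{proof}
Let $\tilde\sfR(F)$ be obtained by truncating $F\in X$ pointwise to the bounds
defining $\calB$ and then applying $\sfR$. By \eqref{lip}, $\tilde\sfR$ has the
Lipschitz constant $2K$ on all of $X$. Since $\tilde\sfR=\sfR$ on $\calB$, the
Duhamel formula for \eqref{scaled} is
\begin{equation}\label{duhamel}
  F^\eps(t)=\sfS_\eps(t)F_0+\int_0^t\sfS_\eps(t-s)\,\tilde\sfR(F^\eps(s))\,ds\,.
\end{equation}
By Picard iteration, \eqref{duhamel} with $\eps=0$ has a unique solution
$\bar F\in C([0,\infty);X)$, which is of the form
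$(\rho_1^0\chi_1,\rho_2^0\chi_2)$. For $u_\eps=\|F^\eps-\bar F\|_1$, subtraction
gives $u_\eps(t)\le\eta_\eps(t)+2K\int_0^tu_\eps(s)\,ds$ with
\[
  \eta_\eps(t)=\|(\sfS_\eps-\sfS_0)(t)F_0\|_1
  +\int_0^t\|(\sfS_\eps-\sfS_0)(t-s)\,\tilde\sfR(\bar F(s))\|_1\,ds\,.
\]
The functions $\eta_\eps$ are bounded on bounded intervals, uniformly in $\eps$. By
Lemma \ref{lem:linear} and dominated convergence they tend to zero for every
$t>0$. Gronwall's lemma and, again, dominated convergence imply
\[
  u_\eps(t)\le\eta_\eps(t)+2K\int_0^te^{2K(t-s)}\eta_\eps(s)\,ds\ \to\ 0\,,
  \qquad t>0\,.
\]
Since $\calB$ is closed, $\bar F(t)\in\calB$, and the truncation is inactive. The
velocity integral of \eqref{duhamel} with $\eps=0$ is therefore the mild
formulation of \eqref{RD}. Finally, $|f_i^\eps-\rho_i^0\chi_i|\le K\chi_i$, so the
integral in the statement is at most $K\int_0^{t_1}u_\eps\,dt$. This tends to zero
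by dominated convergence, as $u_\eps\le2K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} C.~Bardos, R.~Santos, R.~Sentis, \emph{Diffusion approximation and
computation of the critical size}, Trans. Amer. Math. Soc. 284 (1984), 617--649.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou, \emph{Boundary layers
and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. 15 (1979),
53--157.

\bibitem{BLR} M.~Bessemoulin-Chatard, T.~Laidin, T.~Rey, \emph{Discrete $H$-theorem
for a finite volume discretization of a nonlinear kinetic system: application to
hypocoercivity}, arXiv:2511.13323.

\bibitem{CCEY} J.A.~Ca\~nizo, C.~Cao, J.~Evans, H.~Yolda\c{s}, \emph{Hypocoercivity
of linear kinetic equations via Harris's Theorem}, Kinet. Relat. Models 13 (2020),
97--128.

\bibitem{CELMM} E.A.~Carlen, R.~Esposito, J.L.~Lebowitz, R.~Marra, C.~Mouhot,
\emph{Approach to the steady state in kinetic models with thermal reservoirs at
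different temperatures}, J. Stat. Phys. 172 (2018), 522--543.

\bibitem{Cohen} J.E.~Cohen, Y.~Iwasa, Gh.~Rautu, M.B.~Ruskai, E.~Seneta,
Gh.~Zbaganu, \emph{Relative entropy under mappings by stochastic matrices}, Linear
Algebra Appl. 179 (1993), 211--235.

\bibitem{DLM} P.~Del Moral, M.~Ledoux, L.~Miclo, \emph{On contraction properties of
Markov kernels}, Probab. Theory Related Fields 126 (2003), 395--420.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot, C.~Schmeiser, \emph{Hypocoercivity for linear
kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

\bibitem{FPS} G.~Favre, M.~Pirner, C.~Schmeiser, \emph{Hypocoercivity and
reaction-diffusion limit for a nonlinear generation-recombination model}, Arch.
Ration. Mech. Anal. 247 (2023), article 72.

\bibitem{Kru} S.N.~Kruzhkov, \emph{First order quasilinear equations in several
independent variables}, Math. USSR Sb. 10 (1970), 217--243.

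\bibitem{Lee} D.~Lee, \emph{Constructive trend to equilibrium for low-regularity
Boltzmann and BGK equations}, arXiv:2611.23902.

\bibitem{NS} L.~Neumann, C.~Schmeiser, \emph{A kinetic reaction model: decay to
equilibrium and macroscopic limit}, Kinet. Relat. Models 9 (2016), 571--585.

\bibitem{Rag} M.~Raginsky, \emph{Strong data processing inequalities and
$\Phi$-Sobolev inequalities for discrete channels}, IEEE Trans. Inform. Theory 62
(2016), 3355--3389; arXiv:1411.3575.

\bibitem{RG} M.~Roschkowski, H.~Gernandt, \emph{A toolbox for quantitative rate
comparisons of the long- and short-time decay of degenerately dissipative systems},
arXiv:2612.15865.

\end{thebibliography}

\end{document}
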